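# An exponentially convergent *GW* space-time method for the self-energy of large systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm for the one-shot $GW$ self-energy of an insulating crystal with analytic pseudopotentials. Its error is bounded relative to the exact self-energy, defined with a complete basis, an infinite crystal and the untruncated Coulomb interaction. For a unit cell of volume $N$, an error $\varepsilon$ costs $O(N^2\log^{20}(N/\varepsilon))$ arithmetic operations, including the inversion of the dielectric matrix. The error falls exponentially with the cube root of the number of plane waves, in place of the usual inverse first power. The main idea is to integrate over all momentum transfers, and to solve the screening problem at each large momentum in a small set of plane waves centred on it. Real energies are reached without fitting. The results are theorems; no numerical calculations are reported.

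*Keywords:* electronic structure, $GW$ approximation, basis-set convergence, error bounds

## I. Introduction

Hedin's $GW$ approximation [1] is the standard route to quasiparticle energies in semiconductors and insulators. The space-time method of Rojas, Godby and Needs [2], developed by Rieger, Steinbeck, White, Rojas and Godby [3], reduces its cost by forming products in real space and solving for the screening in reciprocal space. Ref. [3] obtains quadratic scaling with cell size at fixed cutoffs and grids, although its dielectric inversion becomes cubic for large cells. It reaches real energies by fitting a model function, and establishes convergence by numerical tests.

Later work improved the time grids [4,5] and the treatment of long wavelengths [6]. A recent deterministic implementation shows roughly quadratic timings for thousands of atoms, but retains a cubic inversion [7]. Stochastic methods reach nearly linear or quadratic scaling, at the price of a statistical error [8,9].

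Convergence with respect to the basis has remained slow. A calculation with $N_G$ plane waves has an error proportional to $1/N_G$, even for smooth potentials, because large momentum transfers are omitted [10,11]. Extrapolation, asymptotic corrections and density-based corrections [10–12] reduce this error but do not make it exponentially small. Brillouin-zone sampling adds a second algebraic error through the Coulomb singularity. Exponential convergence is known for one-electron problems [13,14] and for the zone sampling of bare exchange [15]. We know of no such result for the screened self-energy.

Here we prove exponential convergence in all discretisation parameters together, at a cost quadratic in the cell size. A single parameter $L\gtrsim\log N$ gives an error $O(e^{-cL})$ with matrices of order $O(NL^3)$.

The closest earlier idea is the free-electron treatment of high-lying states in Refs. [4,10,11]. We replace it by a small interacting problem at each large momentum and bound the remainder. We also use known techniques: complex deformation in the manner of Combes and Thomas [16], linear solves in place of empty states [17], contour deformation [18], and meshes refined towards the Coulomb singularity [19]. Earlier mathematical work on $GW$ concerns its definition for molecules [20] and the analyticity of quasiparticle bands [21].

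Section II defines the problem and Section III describes the method. Section IV contains the estimates, and Section V treats real energies. Section VI states the two theorems and completes their proofs. We use atomic units.

## II. The *GW* approximation

Let the lattice be $\Lambda=\ell\Lambda_0$, with $\ell\ge1$. Here $\Lambda_0$ is a fixed lattice with basis $a_1,a_2,a_3$ and cell volume one. The volume $N=\ell^3$ measures the system size.

Put $|p|_\infty=\max_j|p\cdot a_j|$, and call $Q_\rho=\{|p|_\infty\le\rho\}$ the box of radius $\rho$. We take $B=Q_{\pi/\ell}$ as the Brillouin zone. Every momentum integral includes the factor $(2\pi)^{-3}$.

A periodic operator has Bloch matrices indexed by reciprocal lattice vectors:

$$
A(r,r')=\int_B dk\sum_{G,G'}e^{i(k+G)\cdot r}A(k)_{GG'}e^{-i(k+G')\cdot r'},\qquad
A(k+g)_{GG'}=A(k)_{G+g,G'+g}.\tag{1}
$$

We write $p$ for the diagonal matrix $k+G$, and $\chi_\rho$ for the projector onto $G\in Q_\rho$. The reference Hamiltonian is $H=\tfrac12p^2+V+U$, with two electrons per occupied orbital. We assume the following, with constants $a,M,\gamma>0$.

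**(H1)** The periodic local potential $V$ is real. It extends analytically to $|\operatorname{Im}r|\le a$, where $|V|\le M$.

**(H2)** The periodic nonlocal potential $U$ is self-adjoint and has a real kernel. For $|\operatorname{Im}k|\le a$, the matrix $U(k)$ is analytic and $\|e^{a|\operatorname{Re}p|}U(k)e^{a|\operatorname{Re}p|}\|\le M$.

**(H3)** The Fermi energy is zero, and $H$ has no spectrum in $(-\gamma,\gamma)$.

Separable Gaussian projectors [22] satisfy (H2), as does $U=0$. The input consists of the Fourier coefficients of $V$ and the entries of $U(k)$, each available at unit cost. We count exact arithmetic operations and evaluations of elementary functions, and regard Gauss nodes and weights as tabulated.

Let $\mathcal G(E)=(E-H)^{-1}$, and let $P$ project onto the occupied states. Put $\mathcal G^<=P\mathcal G$ and $\mathcal G^>=(1-P)\mathcal G$. The latter extends analytically to $E\notin[\gamma,\infty)$. Products of kernels in real space correspond to the convolutions

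$$
(A\star A')_{GG'}=\sum_{g,g'}A_{G-g,G'-g'}A'_{gg'},\qquad
(A\diamond A')_{GG'}=\sum_{g,g'}A_{G+g,G'+g'}A'_{g'g}.
$$

The negative of the random-phase polarizability at complex frequency $\zeta$ is

$$
\Pi(q,\zeta)=-2\sum_\pm\oint_{\mathcal C}\frac{dE}{2\pi i}\int_Bdk\;
\mathcal G^>(k+q,E\pm\zeta)\diamond\mathcal G^<(k,E).\tag{2}
$$

The rectangle $\mathcal C$ closely encloses $[-2M,-\gamma]$, which contains the occupied spectrum. With $v(q)=\operatorname{diag}\,4\pi/(q+G)^2$, the dielectric matrix and the correlation part of the screened interaction are

$$
D=1+v^{1/2}\Pi v^{1/2},\qquad W_c=v^{1/2}(D^{-1}-1)v^{1/2}.\tag{3}
$$

The self-energy is $\Sigma=\Sigma_x+\Sigma_c$, where

$$
\Sigma_x(k)=-\int_Bdq\,P(k-q)\star v(q),\qquad
\Sigma_c(k,z)=-\int_\Gamma\frac{d\zeta}{2\pi i}\int_Bdq\;\mathcal G(k-q,z+\zeta)\star W_c(q,\zeta).\tag{4}
$$

For imaginary $z$, the path $\Gamma$ is the imaginary axis, traversed upwards. These are the equations of Ref. [3] in the frequency domain, with nothing truncated.

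## III. The *GW* space-time method without a momentum cutoff

### A. Mathematical formulation

Fix a compact subset $Z$ of

$$
\mathbb D=\mathbb C\setminus\{x\in\mathbb R:|x|\ge3\gamma\}.
$$

This domain contains a real interval three times as wide as the gap in (H3), and every energy with nonzero broadening. Below, $c,C,\alpha,\delta$ are positive constants depending only on $\Lambda_0,a,M,\gamma,Z$. In particular, they do not depend on $N$.

Since $\Sigma(\bar z)=\Sigma(z)^\dagger$, we take $\operatorname{Im}z\ge0$. There are two choices of path:

- If $|\operatorname{Re}z|<3\gamma$, take the vertical line $\operatorname{Re}\zeta=-\tfrac23\operatorname{Re}z$.
- If $\operatorname{Im}z>0$, take the polygonal path $-z-i\infty\to-z\to0\to i\infty$.

Section V A shows that both give the analytic continuation of Eq. (4). By compactness we can choose $\Gamma$ for each $z\in Z$ so that

$$
\operatorname{dist}(\zeta,\pm[2\gamma,\infty))\ge\delta(1+|\zeta|),\qquad
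\operatorname{dist}(z+\zeta,\pm[\gamma,\infty))\ge\delta(1+|\zeta|).\tag{5}
$$

We require Eq. (5) throughout the discs $|\zeta-\zeta_0|\le\delta(1+|\zeta_0|)$ with $\zeta_0\in\Gamma$, and call these frequencies *admissible*. The sides of $\mathcal C$ are placed at distance $\min(\delta,\gamma)/4$ from $[-2M,-\gamma]$.

By Eq. (1), the zone integral and one lattice sum combine into an integral over the momentum transfer $K=q+g$:

$$
\Sigma_c(k,z)_{GG'}=-\int_\Gamma\frac{d\zeta}{2\pi i}\int_{\mathbb R^3}dK
\sum_d\mathcal G(k-K,z+\zeta)_{G,G'-d}\,W_c(K,\zeta)_{0d}.\tag{6}
$$

Let $F(K,\zeta)_{GG'}$ be this lattice sum restricted to $d\in Q_L$. We seek the entries with $G,G'\in Q_L$.

Choose a large constant $C_1$, and let $R$ be the smallest odd multiple of $\pi/\ell$ exceeding $C_1L$. Then $Q_R$ is a union of translates of $B$. We call $K\notin Q_R$ the *tail*. There we replace $F$ by a function built from three finite matrices:

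$$
\begin{aligned}
\tilde{\mathcal G}(K,E)&=\big[E-\chi_{4L}\big(\tfrac12(K+G)^2+V\big)\chi_{4L}\big]^{-1},\\
\tilde\Pi(K,\zeta)&=\chi_{2L}\big\langle\tilde{\mathcal G}(K+k',E\pm\zeta)\diamond\chi_L\mathcal G^<(k',E)\chi_L\big\rangle\chi_{2L},\\
\tilde W(K,\zeta)&=v^{1/2}(\tilde D^{-1}-1)v^{1/2},\qquad\tilde D=1+v^{1/2}\tilde\Pi v^{1/2}.
\end{aligned}\tag{7}
$$

The inverses are taken within the boxes of radii $4L$ and $2L$. The brackets denote the sum and integrals of Eq. (2), including the factor $-2$, discretised as below. The replacement for $F$ is

$$
\tilde F(K,\zeta)_{GG'}=\sum_{d\in Q_L}\tilde{\mathcal G}(k-K,z+\zeta)_{G,G'-d}\,\tilde W(K,\zeta)_{0d}.\tag{8}
$$

The orders of these matrices do not grow with $K$.

The calculation has five steps:

1. Obtain the Green's functions on boxes of radius $O(L)$ by linear solves.
2. Form $\Pi(q,\zeta)$ by fast Fourier transform (FFT) at each quadrature node $q\in B$, $\zeta\in\Gamma$.
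3. Solve for $W_c(q,\zeta)$. One matrix supplies all $K=q+g$ in $Q_R$.
4. Accumulate the contributions of $Q_R$ to $\Sigma_x$ and $\Sigma_c$.
5. Add the tail of $\Sigma_c$ by quadrature of $\tilde F$.

### B. Discretisation of the equations

Let $0<\eta\le1/N$, and let $L$ be an integer exceeding both $\log(1/\eta)$ and a fixed constant. We omit $q\in Q_\eta$ in step 4, and omit $|K|_\infty>1/\eta$ and $|\zeta|>1/\eta$. The omitted regions are shrunk as needed to leave whole panels.

Cover $B\setminus Q_\eta$ and the tail by dyadic shells $Q_{2\rho}\setminus Q_\rho$. Divide each shell into a fixed number of panels of side $c\rho$. Divide $\Gamma$ into straight panels of length comparable to $c(1+|\zeta|)$, and $\mathcal C$ into a fixed number of short panels.

On each panel use $L$ Gauss–Legendre nodes per variable. There are then $O(L^4)$ momentum nodes, $O(L^2)$ nodes on $\Gamma$, and $O(L)$ nodes on $\mathcal C$.

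We use the following standard bound [23, Theorem 19.3]. If $f$ is analytic and $|f|\le A$ inside the ellipse with foci $\pm1$ and semiaxis sum $\varrho>1$, the $L$-point Gauss rule on $[-1,1]$ has error at most $C_\varrho A\varrho^{-2L}$. The weights are positive, so this applies to product rules one variable at a time.

The zone integral in Eq. (2) uses a uniform mesh of $n_k^3$ points, with $n_k=\lceil L/\ell\rceil$. In the language of Ref. [3], the interaction cell has linear size at least of order $L$.

## IV. Numerical aspects and scaling with system size

Call an error *negligible* if it is at most $C(L/\eta)^Ce^{-cL}$. Multiplication by a fixed power of $N$, $L$ or $1/\eta$ preserves this property. On a box of radius $O(L)$ we therefore need not distinguish entrywise errors from errors in operator norm.

For $b\in\mathbb C^3$ define

$$
A^b_{GG'}=e^{b\cdot(G-G')}A_{GG'},\qquad
\|A\|_\alpha=\sup_{|\operatorname{Im}k|\le\alpha,\ |b|\le\alpha}\|A^b(k)\|.
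$$

We allow $\alpha$ to decrease finitely many times. The map $A\mapsto A^b$ respects matrix products and both convolutions, and is a unitary conjugation for imaginary $b$. Identities proved for imaginary $b$ extend by analyticity of the entries. By (H1) and (H2), $\|V\|_a,\|U\|_a\le M$.

Three elementary facts will be used repeatedly.

First, if $\|A^b\|\le C$ for $|b|\le\alpha$, choosing $b$ along $G-G'$ gives

$$
|A_{GG'}|\le Ce^{-\alpha|G-G'|}.\tag{9}
$$

Since $\sum_Ge^{-\alpha|G|/2}\le CN$, the part of $A$ with $|G-G'|_\infty\ge L$ has negligible norm.

Second, put $T=1+|\operatorname{Re}p|^2$, so that $\operatorname{Tr}T^{-2}\le CN$. If $A(k)$ is analytic in the strip, shifting the periodic integral in Eq. (1) gives

$$
|A^b(r,r')|\le C\|TAT\|_\alpha\,e^{-\alpha|r-r'|}.\tag{10}
$$

Third, for a vector $u$ let $\hat u_{GG'}=u_{G-G'}$. Then

$$
\langle w,(A\diamond A')u\rangle=\operatorname{Tr}(\hat w^\dagger A\hat uA').\tag{11}
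$$

For diagonal $\sigma$, the Hilbert–Schmidt norms satisfy $\|\hat u\sigma\|_{\rm HS}=\|u\|\,\|\sigma\|_{\rm HS}$. Hence, for diagonal $\sigma$ and $\sigma'$,

$$
\|A\diamond(\sigma Y\sigma')\|\le\|A\|\,\|Y\|\,\|\sigma\|_{\rm HS}\|\sigma'\|_{\rm HS}.\tag{12}
$$

The same holds for $\star$, which differs only by transposing the second factor and reversing its indices. Eq. (11) also shows that both convolutions preserve positive semidefiniteness.

### A. Green's function and polarizability

Put $S=T+|E|$ and $s_0=2M+\gamma$. The spectrum of $H+s_0P$ lies in $[\gamma,\infty)$, and

$$
\mathcal G^>(E)=(1-P)(E-H-s_0P)^{-1}.\tag{13}
$$

**Lemma 1.**

(a) If $\operatorname{dist}(E,\operatorname{spec}H)\ge c(1+|E|)$, then $\mathcal G$ is analytic in the strip and $\|S\mathcal G\|_\alpha+\|\mathcal GS\|_\alpha\le C$. The same statement holds for $H+s_0P$.

(b) For $E$ near $\mathcal C$, $\|TPT\|_\alpha+\|T\mathcal G^<T\|_\alpha\le C$.

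(c) For real $k$ and $E$ near $\mathcal C$,

$$
|P(k)_{GG'}|+|\mathcal G^<(k,E)_{GG'}|\le Ce^{-\alpha(|k+G|+|k+G'|)}.
$$

*Proof.* For real $k$ we have $\|\mathcal G\|\le C/(1+|E|)$ and $\frac12p^2\mathcal G=(E-V-U)\mathcal G-1$. Thus $S\mathcal G$ is bounded, and so is $\mathcal GS$ by taking adjoints.

By Cauchy's estimates, $H^b(k)-H(\operatorname{Re}k)$ multiplied on either side by $S^{-1}$ has norm $O(\alpha)$. A Neumann series proves (a) for $H$.

Integrating over $\mathcal C$ bounds $TP$ and $PT$. The identities $P=P^2$ and $\mathcal G^<=P\mathcal GP$ give (b). The argument for (a) now applies with $U+s_0P$ in place of $U$.

For (c) take $k\in B$. Since $P^bT$ is bounded, there is a fixed box projector $\chi$ with $\|P^b(1-\chi)\|\le\frac12$ for $|b|\le\alpha$. For imaginary $b$, the matrix $Y=e^{b\cdot p}P$ satisfies $Y=P^bY$. Therefore

$$
e^{b\cdot p}P=[1-P^b(1-\chi)]^{-1}P^b\chi e^{b\cdot p}P.
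$$

The right side is analytic and bounded for $|b|\le\alpha$, so the identity extends to these $b$. Thus $e^{b\cdot p}P$ and its adjoint are bounded. Apply this on both sides of $P$ and $P\mathcal GP$, with real vectors $b$ along $k+G$ and $k+G'$. ∎

It follows that the quadrature error in Eq. (2) is negligible for all real $q$ and admissible $\zeta$. Indeed, the integrand is analytic near $\mathcal C$, is periodic and analytic in $k$, and has norm at most $CN$ by Eq. (12). Its Fourier coefficients in $k$ decay like $e^{-\alpha|n|}$, $n\in\Lambda$. The mesh error involves only nonzero $n\in n_k\Lambda$, for which $|n|\ge cL$.

The next lemma expresses charge conservation in a form that is uniform in the cell size. Let $\mu=\operatorname{diag}\min(1,|q+G|)$.

**Lemma 2.** Suppose $\zeta$ satisfies the first inequality in Eq. (5). Then $\Pi^b(q,\zeta)$ is analytic for $|\operatorname{Im}q|,|b|\le\alpha$, and

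$$
|\langle w,\Pi^bu\rangle|\le\frac{C}{1+|\zeta|}\|\mu w\|\,\|\mu u\|.
$$

*Proof.* Analyticity follows from Lemma 1 and Eq. (12). Suppress the superscript $b$, and write $P=P(k)$ and $P_+=P(k+q)$. By Eq. (11), the integrand of $\langle w,\Pi u\rangle$ is

$$
\operatorname{Tr}\big[P(P\hat w^\dagger-\hat w^\dagger P_+)\,\mathcal G^>\,(\hat uP-P_+\hat u)P\,\mathcal G^<\big].
$$

Here $\|\mathcal G^>\|\le C/(1+|\zeta|)$ and $\|\mathcal G^<\|\le C$. Parseval's identity gives

$$
\int_Bdk\,\|\hat uP-P_+\hat u\|_{\rm HS}^2
=\frac1N\int_{\rm cell}dr\int_{\mathbb R^3}ds\,|P(r,r-s)|^2
\Big|\sum_Gu_Ge^{iG\cdot r}\big(1-e^{-i(q+G)\cdot s}\big)\Big|^2.
$$

Bound $P(r,r-s)$ by Eq. (10) and integrate over $r$. Then use

$$
|1-e^{-i(q+G)\cdot s}|\le2\mu_G(1+|s|)e^{|\operatorname{Im}q||s|}.
$$

For $|\operatorname{Im}q|\le\alpha/2$, the result is at most $C\|\mu u\|^2$. The factor containing $w$ is estimated in the same way after taking its adjoint. The Cauchy–Schwarz inequality completes the proof. ∎

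### B. Dielectric matrix and screened Coulomb interaction

Define $\sigma(K)=1/[|K|(1+|K|)]$, which is square integrable on $\mathbb R^3$.

**Lemma 3.** Let $q_0\in B\setminus\{0\}$. For $|q-q_0|\le c|q_0|$, $|b|\le\alpha$ and $\zeta$ as in Lemma 2, the matrices $D^b$ and $(D^b)^{-1}$ are analytic and bounded by $C$. Moreover,

$$
W_c=\sigma Y\sigma,\qquad\sigma=\operatorname{diag}\sigma(q_0+G),\qquad\|Y^b\|\le C/(1+|\zeta|).
$$

*Proof.* For real $q$, evaluating Eq. (2) by residues gives

$$
\langle u,\Pi u\rangle=\int_Bdk\sum_{i\,\rm occ}\sum_{j\,\rm unocc}
\frac{4\Delta\,|\langle j,k+q|\hat u|i,k\rangle|^2}{\Delta^2-\zeta^2},\tag{14}
$$

where $\Delta=E_j(k+q)-E_i(k)\ge2\gamma$.

Let $\vartheta=\arg(4\gamma^2-\zeta^2)$. The arguments of $2\gamma-\zeta$ and $2\gamma+\zeta$ have opposite signs, and each has modulus at most $\pi-c$. Hence $|\vartheta|\le\pi-c$. Every denominator in Eq. (14) has argument between $0$ and $\vartheta$, so

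$$
\operatorname{Re}\big(e^{i\vartheta/2}\langle u,Du\rangle\big)\ge\cos(\vartheta/2)\|u\|^2.
$$

This gives $\|D(q_0)^{-1}\|\le C$.

We have $|q_0+G|_\infty\ge|q_0|_\infty$ for every $G$. Thus $v^{1/2}$ is analytic in the stated ball about $q_0$, and $v^{1/2}\mu$ is bounded there. By Lemma 2, $D^b(q)$ is analytic and bounded. Cauchy's estimates give

$$
\|D^b(q)-D(q_0)\|\le C\big(|b|+|q-q_0|/|q_0|\big).
$$

After decreasing $c$ and $\alpha$, a Neumann series bounds the inverse.

Finally write $\Pi=\mu X\mu$ and $W=v+W_c$. The Dyson equation gives

$$
W_c=-v\mu\,[X-X(\mu W\mu)X]\,\mu v.
$$

Here $\mu W^b\mu$ is bounded, $\|X^b\|\le C/(1+|\zeta|)$, and $|v\mu|\le C\sigma$. ∎

### C. Large momentum transfers

The exact integrand $F$ has a Coulomb singularity at every reciprocal lattice point. The next lemma shows that in the tail it is nevertheless exponentially close to a function that is analytic on the scale $|K|$ itself. This is why a dyadic shell needs only $O(L^3)$ nodes, however large its radius.

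**Lemma 4.** For sufficiently large $C_1$ the following hold.

(a) For admissible $\zeta$, the entries of $\tilde F$ are analytic and bounded by $C$ in the region $|\operatorname{Re}K|_\infty\ge R/2$, $|\operatorname{Im}K|\le c|\operatorname{Re}K|$.

(b) For $\zeta\in\Gamma$ and real $K\notin Q_R$ off the reciprocal lattice, $\chi_L(F-\tilde F)\chi_L$ is negligible.

*Proof.* (a) The kinetic energies in Eqs. (7) and (8) have the form $\frac12(\pm K+k'+G)^2$, with $k'\in B$ and $G\in Q_{4L}$. For large $C_1$ and small $c$, they have modulus at least $c|K|^2$ and argument at most $\pi/8$ in modulus.

The path $\Gamma$ is vertical outside a bounded set. Every energy argument $E$ that occurs therefore satisfies $|\operatorname{Re}E|\le C+\frac12|\operatorname{Im}E|$. Its distance from these kinetic energies is at least $c(|K|^2+|E|)$.

The Neumann series in $V$ now shows that $\tilde{\mathcal G}$ is analytic, with norm at most $C|K|^{-2}$. Apply Eq. (12) with weight $T^{-1}$, using Lemma 1(b). The mesh weights sum to $1/N$, which cancels the factor $N$ in $\operatorname{Tr}T^{-2}$. Hence

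$$
\|\tilde\Pi\|\le C|K|^{-2},\qquad\|\tilde D-1\|\le C|K|^{-4}\le\tfrac12.
$$

Thus $\tilde W$ is analytic and bounded. The Cauchy–Schwarz inequality in Eq. (8) proves (a).

(b) Let $(\mathcal G^\sharp,J)$ be either $(\mathcal G,1)$ or $(\mathcal G^>,1-P)$, so that $\mathcal G^\sharp(E-H)=J$. With $\chi=\chi_{4L}$, at the momenta $\pm K+k'$ we have

$$
\mathcal G^\sharp\chi-J\tilde{\mathcal G}=\mathcal G^\sharp\,[(1-\chi)V+U]\,\tilde{\mathcal G}.
$$

All momenta in this box have modulus at least $cL$. Hence $U\chi$ is negligible by (H2), and $P\chi$ is negligible by Lemma 1(c). The matrix $\chi_{3L}\mathcal G^\sharp(1-\chi)$ is negligible by Eq. (9). It follows that

$$
\chi_{3L}(\mathcal G^\sharp-\tilde{\mathcal G})\chi_{3L}\ \text{ is negligible.}\tag{15}
$$

In Eq. (2), replace the integrals by their quadratures and $\mathcal G^<$ by $\chi_L\mathcal G^<\chi_L$. Both errors are negligible by Section IV A. The entries of $\chi_{2L}\Pi\chi_{2L}$ then involve $\mathcal G^>$ only within $Q_{3L}$. By Eq. (15), $\chi_{2L}\Pi\chi_{2L}-\tilde\Pi$ is negligible.

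Now take $\chi=\chi_{2L}$ and use

$$
D^{-1}\chi-\tilde D^{-1}=D^{-1}\big[(\tilde D-\chi D\chi)-(1-\chi)D\chi\big]\tilde D^{-1}.
$$

The first term is negligible by the preceding paragraph. Row $0$ of the second is negligible by Lemma 3 and Eq. (9). These bounds hold uniformly in $K$, by Eq. (1). Since $v^{1/2}$ is bounded on this box, $(W_c-\tilde W)_{0d}$ is negligible for $d\in Q_L$. Together with Eq. (15), this proves (b). ∎

### D. Self-energy

**Lemma 5.** For $k\in B$, $z\in Z$ and $|b|\le\alpha$, the integrals in Eq. (4) converge and $\|\Sigma^b(k,z)\|\le C$. With exact values of $F$, $\tilde F$ and $P$ at the nodes, steps 4 and 5 reproduce $\chi_L\Sigma\chi_L$ with error at most $CL\eta^{1/2}$ plus a negligible term.

*Proof.* Lemmas 1 and 3 and Eq. (12) give

$$
\|\mathcal G^b\star W_c^b\|\le C(1+|\zeta|)^{-2}\sum_g\sigma(q+g)^2,
$$

which is integrable over $\Gamma\times B$, with an integral bounded independently of $N$.

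Restricting $K$ in Eq. (6) to a set $\mathcal K$ restricts the left factor $\sigma$ in $W_c$. The contribution of $\mathcal K$ is therefore at most $C(\int_{\mathcal K}\sigma^2)^{1/2}$. For the omitted large momenta, $\int_{\mathcal K}\sigma^2\le C\eta$. For the translates of $Q_\eta$, it is at most $C(\eta+N\eta^3)\le C\eta$.

The omitted frequencies contribute $O(\eta)$. The terms with $d\notin Q_L$ are negligible, by Eq. (9) applied to $Y$. In the retained tail, replacing $F$ by $\tilde F$ causes a negligible error by Lemma 4(b).

Each remaining integrand is analytic in a complex neighbourhood of its panel, of width proportional to the panel size. It is bounded there by $C(L/\eta)^C$. This follows from Lemmas 1 and 3 inside $Q_R$, and from Lemma 4(a) in the tail. The Gauss errors are therefore negligible.

For exchange, write $\Sigma_x(k)=-\int dK\,v(K)P(k-K)$, with the scalar $v(K)=4\pi/K^2$. The part $|K|\le1$ of $\Sigma_x^b$ is bounded because $v$ is locally integrable. On the rest, $v\le4\pi$. Interchanging the two factors of the convolution and using Eq. (12) with weight $T^{-1}$ bounds this part as well.

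For $G,G'\in Q_L$, the tail of $\Sigma_x$ is negligible by Lemma 1(c). The omitted translates of $Q_\eta$ contribute at most $C(\eta+NR\eta^3)\le CL\eta$. The Gauss errors are negligible as before. ∎

### E. Products and inverses

It remains to compute the values at the nodes in quadratic time. Put $m=\min(N,L^3)$.

**Lemma 6.** Let $A$ be periodic and analytic in the strip, with $\|A\|_\alpha\le C$. Let $k\in2B$ and $L\le\rho\le CL$. Suppose $\chi_{3\rho}A(k)\chi_{3\rho}$ is known with negligible error. After $O(N^2L^7)$ operations of preprocessing, $\chi_\rho A(k)\chi_\rho$ and its adjoint can be applied with negligible error in $O(NL^6m)$ operations.

*Proof.* Let $\theta(p)$ be the indicator of $Q_{2\rho}$ convolved with a normalised Gaussian of unit width. It is entire, and in the strip it has Gaussian decay away from $Q_{2\rho}$.

Put $A'=\theta A\theta$. Then $A'(k)$ agrees with $A(k)$ on $Q_\rho$ up to a negligible error. Its entries outside $Q_{3\rho}$ have a negligible sum.

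Since $\|TA'T\|_\alpha\le C\rho^4$, Eq. (10) gives $|A'(r,r')|\le C\rho^4e^{-\alpha|r-r'|}$. Inverting Eq. (1) yields

$$
\sum_{G,G'}e^{i(k+G)\cdot r}A'(k)_{GG'}e^{-i(k+G')\cdot r'}=N\sum_{n\in\Lambda}A'(r,r'+n)e^{ik\cdot n}.
$$

This is negligible when $\operatorname{dist}(r-r',\Lambda)>L$.

Transform $\chi_{3\rho}A'(k)\chi_{3\rho}$ by FFT to a real-space grid of $O(NL^3)$ points, and discard those entries. At most $O(L^3m)$ entries remain in each row. An application consists of two FFTs and one sparse product. ∎

**Lemma 7.** Suppose $A$ and $A^{-1}$ have norm at most $C$ and satisfy Eq. (9). Let $f$ be a unit vector supported in $Q_\rho$, with $\rho=O(L)$. Then $A^{-1}f$ can be found with negligible error using $O(L)$ applications of $A'=\chi_{\rho+2L}A\chi_{\rho+L}$ and its adjoint. These applications may themselves have negligible errors.

*Proof.* The matrix $A'$ differs negligibly from $A\chi_{\rho+L}$. Its singular values therefore lie between two positive constants, once $L/\log(1/\eta)$ is large enough. This will hold for our final choice of parameters.

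For a small fixed $\tau$, the iteration

$$
x\leftarrow x+\tau A'^\dagger(f-A'x)
$$

contracts at a fixed rate towards the least-squares solution of $A'x=f$. By Eq. (9), $\chi_{\rho+L}A^{-1}f$ is negligibly different from $A^{-1}f$ and has negligible residual. It is therefore negligibly different from the least-squares solution. Errors in the applications sum as a geometric series. ∎

## V. Quasiparticle energies

### A. Analytic continuation

Fix a real $q\ne0$ in $B$, and regard $\varphi(w)=\langle u,(1-D^{-1})u\rangle$ as a function of $w=\zeta^2$. The first part of the proof of Lemma 3 shows that it is analytic off $[4\gamma^2,\infty)$.

By Eq. (14), $\varphi$ is real below this cut and has nonnegative imaginary part in the upper half-plane. By Lemma 2, it tends to zero as $w\to-\infty$. Nevanlinna's representation theorem says that such a function equals $\int d\beta(t)/(t-w)$, with $\beta$ a positive measure on the cut. Hence

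$$
W_c(q,\zeta)=-\int_{2\gamma}^\infty\frac{2\Omega\,d\mathcal B_q(\Omega)}{\Omega^2-\zeta^2},\qquad d\mathcal B_q\ge0.
$$

Insert this and the spectral measure $d\mathcal P_k(e)$ of $H(k)$ into Eq. (4). On $\Gamma$ we have $|\Omega^2-\zeta^2|\ge c(\Omega^2+|\zeta|^2)$ and $|z+\zeta-e|\ge c(1+|\zeta|)$. The bound in Lemma 5, with $W_c$ evaluated at $i|\zeta|$, therefore gives absolute convergence and permits interchange of the integrals.

For either choice of $\Gamma$, the pole $\zeta=\Omega$ lies to its right and the pole $\zeta=-\Omega$ to its left. The pole $\zeta=e-z$ lies to the right exactly when $e>0$. Residues give

$$
\Sigma_c(k,z)=\int_Bdq\iint\frac{d\mathcal P_{k-q}(e)\star d\mathcal B_q(\Omega)}{z-e-\Omega\operatorname{sgn}e}.\tag{16}
$$

This is the familiar spectral form of the self-energy. Its numerator is positive semidefinite, and $|e+\Omega\operatorname{sgn}e|\ge3\gamma$.

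Thus both paths give the analytic continuation to $\mathbb D$. For real $\omega\in(-3\gamma,3\gamma)$, the operator $\Sigma(k,\omega)$ is Hermitian and nonincreasing in $\omega$.

### B. Quasiparticle corrections

Suppose the exchange-correlation potential $V_{xc}$ also satisfies (H1). Let $\lambda_n(\omega)$ be the $n$th eigenvalue of

$$
h(\omega)=H(k)-V_{xc}+\Sigma(k,\omega).
$$

Quasiparticle energies solve $\omega=\lambda_n(\omega)$. We make no diagonal or first-order approximation.

**Lemma 8.** For real $\omega\in Z$, each eigenvalue of $h(\omega)$ below a fixed constant differs negligibly from the corresponding eigenvalue of $h(\omega)$ restricted to $Q_L$.

*Proof.* Write $h=\frac12p^2+\mathcal V$. By Lemma 5, $\|\mathcal V^b\|\le C$. For a normalised eigenvector $\phi$ with eigenvalue $\lambda$, and a large fixed box projector $\chi$,

$$
(1-\chi)\phi=[\lambda-(1-\chi)h(1-\chi)]^{-1}(1-\chi)\mathcal V\chi\phi.
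$$

As in Ref. [13], the inverse has a Neumann series in $\mathcal V$ that remains convergent after conjugation by $e^{b\cdot G}$. Hence $|\phi_G|\le Ce^{-\alpha|G|}$.

Comparison with $\frac12p^2$ shows that there are $O(N)$ such eigenvectors. Truncating them to $Q_L$ changes their overlap and energy matrices negligibly. The min–max principle proves the claim. ∎

The same argument applies to Bloch states of $H$ with bounded energy. The block $\chi_L\Sigma\chi_L$ therefore also determines the expectation values used in Ref. [3], up to a negligible error.

## VI. Results

### A. Convergence and scaling

**Theorem 1.** Assume (H1)–(H3), and let $Z\subset\mathbb D$ be compact. There are constants $c,C$, independent of $N$, with the following property. For $k\in B$, $z\in Z$ and every integer $L\ge C\log(2N)$, the method returns a matrix $\hat\Sigma$ satisfying

$$
\|\hat\Sigma-\chi_L\Sigma(k,z)\chi_L\|\le Ce^{-cL}.
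$$

It uses matrices of order $O(NL^3)$ and $O(N^2L^{20})$ arithmetic operations. In particular, an error $\varepsilon<\frac12$ costs

$$
O\big(N^2\log^{20}(N/\varepsilon)\big)
$$

operations.

*Proof.* Choose $\eta=e^{-L/C_2}$, with $C_2$ a large constant. The lower bound on $L$ ensures $\eta\le1/N$. All negligible terms, and the term $CL\eta^{1/2}$ in Lemma 5, are then $O(e^{-cL})$. It remains to evaluate the integrands with negligible error.

*Green's functions.* Apply $V$ by FFT and $U$ by Lemma 6. By Lemma 1, we may use Lemma 7 with $A=(E-H)S^{-1}$, which gives the columns of $\mathcal G$. Quadrature on $\mathcal C$ gives $P$. Lemma 6 then applies to $P$, giving $\mathcal G^<$. Another use of Lemma 7 gives $\mathcal G^>$ through Eq. (13).

*Screening.* Truncate $\mathcal G^<$ to $Q_L$ by Lemma 1(c), and form Eq. (2) by FFT. Lemmas 2 and 6 allow fast application of $\Pi$, and hence of $D$. The factors $v^{1/2}$ have norm at most $C/\eta$, so the errors remain negligible. Lemmas 3 and 7 give the required columns of $D^{-1}$. A final FFT convolution gives the sum of $F(q+g,\zeta)$ over $g\in Q_R$.

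Each of these operations needs its input on a box larger by at most a fixed factor. The number of nested operations is fixed, so all boxes have radius $O(L)$.

*Tail.* Compute $\tilde{\mathcal G}$ by $O(L)$ terms of its Neumann series, applying $V$ by FFT. Form $\tilde\Pi$ by FFT. Only row $0$ of $\tilde W$ is needed, which takes $O(L)$ dense matrix-vector products. Eq. (8) is another convolution.

*Operation count.* One inverse has $O(NL^3)$ columns. Each takes $O(L)$ iterations costing $O(NL^6m)$, for a total of $O(N^2L^{10}m)$. This dominates the $O(N^2L^7)$ cost of a convolution or a preprocessing step.

The number of inverses and convolutions is at most a constant times the product of the node counts, which is $O(L^4\cdot L^2\cdot L\cdot n_k^3)$. Finally, $n_k^3m\le8L^3$, as is seen by treating $\ell\le L$ and $\ell>L$ separately. The total is $O(N^2L^{20})$. ∎

### B. Quasiparticle energies

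**Theorem 2.** Assume also that $V_{xc}$ satisfies (H1). For each $k$ and $n$, the equation $\omega=\lambda_n(\omega)$ has at most one solution in $(-3\gamma,3\gamma)$.

If a solution lies in a given compact subinterval, it can be found to accuracy $\varepsilon$ in $O(\log(1/\varepsilon))$ steps. Each step needs one self-energy from Theorem 1, with $L=O(\log(N/\varepsilon))$, and one eigenvalue of a Hermitian matrix of order $O(NL^3)$.

*Proof.* By Eq. (16) and the min–max principle, $f(\omega)=\omega-\lambda_n(\omega)$ satisfies

$$
f(\omega')-f(\omega)\ge\omega'-\omega\qquad(\omega'>\omega).
$$

This proves uniqueness, and shows that the distance to the root is at most $|f(\omega)|$.

Since $\Sigma$ is bounded and $\lambda_n$ equals $\omega$ at the root, $\lambda_n$ is bounded by a constant on the subinterval. Theorem 1 and Lemma 8, using the Hermitian part of $\hat\Sigma$, evaluate $f$ to within $\varepsilon/2$.

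Apply bisection. If the computed value has modulus at most $\varepsilon/2$, stop. Otherwise its sign is correct and the interval can be halved. ∎

For a fixed crystal, the quasiparticle energies in this interval are therefore computable in time polynomial in the number of digits. The eigenvalue step is not included in the quadratic bound of Theorem 1; dense methods make it cubic in $N$.

### C. Comparison with earlier methods

The relation to the known basis-set correction can be seen by a formal leading-order calculation, which the proofs do not use. In Eq. (7), drop $V$ and the occupied energies, and replace all kinetic energies by $K^2/2$. The frequency integral then gives $-16\pi^2n_{G-G'}/|K|^6$, where $n_G$ are the Fourier coefficients of the electron density. Integration over $|K|>R$ gives

$$
-\frac{8\,n_{G-G'}}{3R^3}.
$$

This is the $1/N_G$ behaviour of Refs. [10,11]. A plain cutoff therefore needs $N_G$ of order $N/\varepsilon$, and correcting finitely many terms of the expansion only changes the power of $\varepsilon$. Theorem 1 needs $N_G=O(N\log^3(N/\varepsilon))$ and includes the zone and frequency errors in the same bound.

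The dependence on $N$ is quadratic up to logarithms, including the dielectric inversion that is cubic in Refs. [3,5,7]. Stochastic methods retain better scaling in $N$ for individual energies at fixed, modest accuracy.

## VII. Summary

We have shown that the one-shot $GW$ self-energy of an insulator can be computed in the complete-basis and infinite-crystal limits with an exponentially small error, at a cost quadratic in the cell size up to logarithms. The central estimate is that the large-momentum integrand is exponentially close to an analytic function defined by small matrices. The tail can therefore be integrated by quadrature. Moving the frequency contour gives real energies directly, and the full quasiparticle equation near the gap can be solved with the same control of the error.

The proofs require a gap and analytic potentials, so they do not cover metals, bare nuclei or self-consistent $GW$. The constants depend on the gap and on the distance of $z$ from the cuts. The exponent 20 comes from nesting all quadratures without reuse and has not been optimised. The method has not been implemented, and the accuracy at which it overtakes extrapolation in practice remains to be determined.
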